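\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{question*}{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Entropy by a change of variables]{Entropy of conformal symplectic dynamics\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud and Fejoz proved that a diffeomorphism of a compact manifold which preserves a foliation and multiplies a transverse volume by $b>1$ has entropy at least $\ln b$. They deduced an isotropy criterion for invariant submanifolds of conformal symplectic dynamics.

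We derive this theorem from one change of variables. On a Bowen ball, the leaf coordinates at time $0$ and the transverse coordinates at time $k$ form a chart whose Jacobian is of order $b^k$. The isotropy criterion follows for $C^2$ submanifolds, instead of $C^3$.

We also give short proofs of their exactness and uniqueness theorems in cotangent bundles, using only generating functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a symplectic manifold $(\cM,\omega)$ and a diffeomorphism $f$ of $\cM$ which is \emph{conformal symplectic}: $f^*\omega=a\,\omega$ for a constant $a>0$, called the ratio of $f$. We are interested in the case $a\neq1$.

A closed invariant submanifold $\cN$ need not be isotropic. But Arnaud and Fejoz \cite{AF} found that, if it is not, the entropy of $f_{|\cN}$ can be bounded from below. In the $C^\infty$ category this follows from Yomdin's inequality \cite{Yo}. In finite regularity that inequality has an error term, which they remove when $\omega_{|\cN}$ has constant rank. This rests on their Theorem~1, an entropy bound for diffeomorphisms dilating the transverse volume of a foliation.

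\medskip
First, and this is our main purpose, we give a simpler proof of that theorem (section~\ref{Sentropy}). The only earlier proof we know is that of \cite{AF}, which is also the one outlined in the recent survey \cite{Ar}. It compares the leafwise distance with the ambient one, builds two nested families of tubular neighbourhoods and cuts $\cN$ into cubes. It then follows the iterates of a transversal through the cubes and counts itineraries.

We use none of these constructions. We keep one observation from \cite{AF}: two orbits which stay close, and which end on the same plaque, started on the same plaque. We read it as the injectivity of the map
\[
x\longmapsto\big(\text{leaf coordinates of }x,\ \text{transverse coordinates of }f^k(x)\big)
\]
on a Bowen ball. This map has a large Jacobian and takes values in the unit cube, so the ball has small volume. Estimating entropy through Jacobians and volumes of Bowen balls is classical \cite{BR,MP}, and mixing initial and final coordinates is familiar from Shilnikov's work \cite{Shi}.

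\medskip
The other theorems of \cite{AF} concern cotangent bundles and are independent of the first. We treat them as a complement.

Second, then, a Lagrangian deformation of the zero section which has a bounded orbit under an exact conformal dynamics is exact. The proof in \cite{AF} uses graph selectors. In section~\ref{SLiouville} we only need one critical point of a generating function restricted to a loop, in the spirit of Sikorav \cite{Si89}.

Third, there is at most one invariant Hamiltonian deformation of the zero section and, in $T^*\T^n$, at most one with a bounded orbit. As in \cite{AF}, this comes from the scaling of Viterbo's distance. For the torus, \cite{AF} quotes a bound which Shelukhin \cite{She} obtained by Floer theory. In section~\ref{Suniqueness} we prove the case that is needed. The strategy, to compare a submanifold with its translates and then to patch, is due to Guillermou--Vichery \cite{GV} and Viterbo \cite{V22}. Our variation is to patch by composing gradient flows, where they use sheaves and exact sequences.

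\section{Entropy}\label{Sentropy}

The data of this section are
\begin{itemize}
\item a compact Riemannian manifold $\cN$ of dimension $n$, with distance $d$ and Riemannian measure $\vol$;
\item a $C^1$ foliation $\cF$ of dimension $p\leq n-1$, with tangent bundle $F$;
\item a continuous $(n-p)$-form $\Omega$ which restricts to a volume form on every transversal of $\cF$;
\item a $C^1$ diffeomorphism $f$ of $\cN$ which preserves $\cF$ and satisfies $f^*\Omega=b\,\Omega$, with $b>1$.
\end{itemize}
Recall that the Bowen ball $B_k(x,\delta)$ is the set of points $y$ such that $d(f^tx,f^ty)<\delta$ for $t=0,\dots,k$. If $r(k,\delta)$ is the least number of such balls covering $\cN$, the topological entropy is
\[
\ent f=\lim_{\delta\to0}\limsup_{k\to\infty}\frac1k\ln r(k,\delta).
\]

\begin{theorem}\label{Tent}
There is a constant $C$ such that, for $\delta$ small enough,
\[
\vol B_k(x,\delta)\leq C\,b^{-k}\qquad\text{for all }x\in\cN,\ k\geq0.
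\]
Consequently $\ent f\geq\ln b$.
\end{theorem}

\begin{proof}
Choose finitely many foliation charts $(u_i,v_i)$, with values in $\R^p\times\R^{n-p}$ and plaques $\{v_i=\text{const}\}$. Choose compact subsets $K_i$ of their domains, whose interiors cover $\cN$. After rescaling, $(u_i,v_i)$ sends $K_i$ into $[0,1]^n$. Write $du_i$ and $dv_i$ for the pull-backs by $u_i$ and $v_i$ of the standard volume forms.

If $w_1,\dots,w_{n-p}$ span a complement of $F$ at some point and $e\in F$, the affine function $s\mapsto\Omega(w_1+se,w_2,\dots,w_{n-p})$ has no zero, so it is constant. By density of such frames, $i_e\Omega=0$. Hence $\Omega=\varphi_i\,dv_i$ with $\varphi_i$ continuous and nowhere zero. By compactness there is $c>0$ such that, on each $K_i$,
\begin{equation}\label{Ec}
|\varphi_i|\leq c\qquad\text{and}\qquad\vol\leq c\,|du_i\wedge\Omega|.
\end{equation}

Since $f$ preserves $\cF$, the map $(u_j\circ f,v_j\circ f)$ is also a foliation chart. So $v_i$ is a function of $v_j\circ f$ near each point of the compact set $K_i\cap f^{-1}(K_j)$. Lebesgue's covering lemma thus gives $\varepsilon>0$ such that every set of diameter $<\varepsilon$ lies in some $K_i$, and such that, for all $i,j$ and all $y,z\in K_i\cap f^{-1}(K_j)$ with $d(y,z)<\varepsilon$,
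\begin{equation}\label{Eplaque}
v_j(fy)=v_j(fz)\ \Longrightarrow\ v_i(y)=v_i(z).
\end{equation}

Now let $B=B_k(x,\delta)$ with $\delta<\varepsilon/2$. For $t=0,\dots,k$, choose $i_t$ such that $f^t(B)\subset K_{i_t}$, and define
\[
\Phi=(u_{i_0},\,v_{i_k}\circ f^k):B\longrightarrow[0,1]^n.
\]
This map is injective. Indeed, if $\Phi(y)=\Phi(z)$, then \eqref{Eplaque} gives $v_{i_t}(f^ty)=v_{i_t}(f^tz)$ successively for $t=k-1,\dots,0$. So $y$ and $z$ have the same coordinates in the chart $(u_{i_0},v_{i_0})$.

The pull-back by $\Phi$ of the standard volume form of $\R^n$ is
\[
du_{i_0}\wedge(f^k)^*\Big(\frac{\Omega}{\varphi_{i_k}}\Big)
=\frac{b^k}{\varphi_{i_k}\circ f^k}\;du_{i_0}\wedge\Omega .
\]
By \eqref{Ec} and the change of variables formula,
\[
c^{-2}\,b^k\vol B\leq\operatorname{Leb}\Phi(B)\leq1 .
\]
This is the first assertion. It implies $r(k,\delta)\geq c^{-2}b^k\vol\cN$, whence the second.
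\end{proof}

\begin{remark*}
The inequality is sharp: equality holds for a hyperbolic automorphism of $\T^2$, its stable foliation, and a constant $1$-form defining that foliation.
\end{remark*}

We now recover the isotropy criterion, which \cite{AF} states in class $C^3$.

\begin{corollary}
Let $f$ be a $C^1$ conformal symplectic diffeomorphism of $(\cM,\omega)$, of ratio $a\neq1$. Let $\cN$ be a closed invariant $C^2$ submanifold on which $\omega$ has constant rank $2\ell$. Then
\[
\ent f_{|\cN}\geq\ell\,|\ln a|.
\]
In particular, $\cN$ is isotropic as soon as $\ent f_{|\cN}<|\ln a|$.
\end{corollary}

\begin{proof}
We may assume that $\ell\geq1$ and, since a homeomorphism and its inverse have the same entropy, that $a>1$. The kernel $F$ of $\omega_{|\cN}$ is an invariant $C^1$ subbundle of $T\cN$ of corank $2\ell$. It is involutive because $\omega$ is closed. By the Frobenius theorem in class $C^1$ \cite[Chapter VI]{Ha}, it is the tangent bundle of a $C^1$ foliation. Apply Theorem~\ref{Tent} with $\Omega=(\omega_{|\cN})^{\wedge\ell}$ and $b=a^\ell$.
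\end{proof}

The rank assumption holds whenever $f_{|\cN}$ is minimal, because the rank is maximal on a non-empty invariant open set.

\begin{question*}
If the rank is not constant, does the corollary hold with $2\ell$ the maximal rank?
\end{question*}

\section{Liouville class}\label{SLiouville}

From now on all maps are smooth, and $\cM=T^*\cQ$ with $\cQ$ closed and connected. We denote by $\pi$ the projection, by $\lambda$ the tautological form and by $\cZ$ the zero section, and $\omega=-d\lambda$. A conformal symplectic diffeomorphism $f$ of ratio $a$ is \emph{conformal exact symplectic} (CES) if $f^*\lambda-a\lambda$ is exact. These diffeomorphisms form a group. Let $\cH$ be the set of images of $\cZ$ under Hamiltonian isotopies.

\subsection{Generating functions}
We use two classical facts.

By Sikorav's theorem \cite{Si87}, every $\cL\in\cH$ has a \emph{generating function} $S:\cQ\times\R^m\to\R$. This means that $S(q,\xi)$ equals a non-degenerate quadratic form in $\xi$ outside a compact set, that $0$ is a regular value of $\partial_\xi S$, and that $(q,\xi)\mapsto(q,\partial_qS)$ is a diffeomorphism from $\{\partial_\xi S=0\}$ onto $\cL$.

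The second fact is the minimax principle \cite{V92}. Let $N$ be a closed connected manifold. Call $G:N\times\R^m\to\R$ \emph{admissible} if it differs from a non-degenerate quadratic form in $\xi$ by a function which is bounded together with its differential. For $M$ large, the homology of the pair $(N\times\R^m,\{G\leq-M\})$ is that of $N$ shifted in degree. (Coefficients are in $\Z/2$, or in any field if $N$ is oriented.) Let $c_+(G)$, resp.\ $c_-(G)$, be the infimum of the levels $c$ such that the fundamental class, resp.\ the class of a point, is represented by a relative cycle in $\{G\leq c\}$. Then $c_\pm(G)$ are critical values of $G$, and
\begin{equation}\label{Edual}
c_+(G)=-c_-(-G).
\end{equation}

\subsection{Bounded orbits}

\begin{theorem}\label{Texact}
Let $f$ be a CES diffeomorphism of ratio $a\neq1$, isotopic to the identity among conformal symplectic diffeomorphisms. Let $\cL$ be isotopic to $\cZ$ among Lagrangian submanifolds. If $\bigcup_{k\in\Z}f^k(\cL)$ is relatively compact, then $\cL$ is exact.
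\end{theorem}

\begin{lemma}\label{Lloop}
Let $j:\cQ\to T^*\cQ$ be isotopic, among Lagrangian embeddings, to the inclusion of the zero section. For every loop $\sigma:\R/\Z\to\cQ$, there are a time $t$ and a covector $p\in j(\cQ)$ above $\sigma(t)$ such that
\[
p(\sigma'(t))=\int_\sigma j^*\lambda .
\]
\end{lemma}

\begin{proof}
Let $(j_s)$ be the isotopy, with $j_1=j$. The form $\eta_s=j_s^*\lambda$ is closed, and $\eta_0=0$. Let $h_s$ be $j_s$ followed by the fibrewise translation by $-\eta_s$. Then $h_s^*\lambda=\eta_s-(\pi\circ j_s)^*\eta_s$ is exact, because $\pi\circ j_s$ is homotopic to the identity.

By Cartan's formula, the $1$-forms $\omega(\partial_sh_s,Dh_s\,\cdot)$ are therefore exact. Extend their primitives from $h_s(\cQ)$ to compactly supported Hamiltonians. The resulting flow carries $\cZ$ to $h_s(\cQ)$. So $h_1(\cQ)$ belongs to $\cH$ and has a generating function $S$.

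Write $\sigma^*\eta_1=(\kappa+w'(t))\,dt$, with $\kappa=\int_\sigma\eta_1$ and $w$ periodic. The function $S(\sigma(t),\xi)+w(t)$ is admissible on $\R/\Z\times\R^m$, so it has a critical point. At this point $\partial_\xi S=0$ and $\partial_qS\cdot\sigma'=-w'$. Thus $p=\partial_qS+\eta_1$ lies in $j(\cQ)$ and $p(\sigma')=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texact}]
Write $\cL=j(\cQ)$ with $j$ as in the lemma, and let $\sigma$ be a loop in $\cQ$. The lemma applies to every $f^k\circ j$, and $(f^k\circ j)^*\lambda$ is cohomologous to $a^kj^*\lambda$. If the orbit of $\cL$ lies in $\{\|p\|\leq R\}$, we get
\[
a^k\Big|\int_\sigma j^*\lambda\Big|\leq R\max\|\sigma'\|\qquad\text{for all }k\in\Z.
\]
So all periods of $j^*\lambda$ vanish.
\end{proof}

\section{Uniqueness}\label{Suniqueness}

\subsection{The spectral distance}
Let $S$ and $S'$ generate $\cL,\cL'\in\cH$, and set $(S\ominus S')(q,\xi,\xi')=S(q,\xi)-S'(q,\xi')$. By \cite{V92,Th}, the number
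\[
\gamma(\cL,\cL')=c_+(S\ominus S')-c_-(S\ominus S')
\]
does not depend on the generating functions. It defines a distance on $\cH$, which is invariant under compactly supported Hamiltonian diffeomorphisms.

\begin{theorem}\label{Tunique}
Let $f$ have ratio $a\neq1$ and be isotopic to the identity among CES diffeomorphisms (for instance among conformal Hamiltonian ones).
\begin{enumerate}
\item The map $f$ acts on $\cH$ and multiplies $\gamma$ by $a$. Hence the distance between the $k$-th iterates of two distinct elements tends to infinity as $k\to+\infty$ or as $k\to-\infty$, and at most one element of $\cH$ is invariant.
\item If $\cQ=\T^n$, at most one element of $\cH$ has a relatively compact orbit, and such an element is invariant.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $(f_s)$ be the isotopy, $a_s$ its ratios, and $\mu_a(q,p)=(q,ap)$. The maps $\phi_s=\mu_{a_s}^{-1}\circ f_s$ preserve $\lambda$ up to exact forms, so they form a Hamiltonian isotopy. Its Hamiltonian can be cut off without changing the motion of a given compact set. Hence $\phi_1$ preserves $\cH$ and $\gamma$.

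The map $\mu_a$ fixes $\cZ$ and normalizes the Hamiltonian group, so it preserves $\cH$. It multiplies $\gamma$ by $a$, because $aS$ generates $\mu_a(\cL)$ when $S$ generates $\cL$. Finally, $f=\mu_a\circ\phi_1$.
\end{proof}

\subsection{The torus}

\begin{proposition}[cf.\ \cite{She,GV,V22}]\label{Pbound}
If $\cQ=\T^n$ and $\cL\in\cH$ lies in $\T^n\times(-R,R)^n$, then $\gamma(\cL,\cZ)\leq2^{n+2}nR$.
\end{proposition}

\begin{proof}
Let $S$ be a generating function of $\cL$, defined on $X=\T^n\times\R^m$. On $X\times X$, set $G(x,x')=S(x)-S(x')$. A product of relative cycles representing the class of a point again represents that class, so $c_-(-G)\leq c_-(-S)+c_-(S)$. By \eqref{Edual},
\[
\gamma(\cL,\cZ)=c_+(S)-c_-(S)\leq c_+(G).
\]
Put $A=2nR$. We bound $c_+(G)$ by pushing every compact set below the level $2^{n+1}A$.

\smallskip
\emph{Translations.} Choose a smooth function $\psi$ which vanishes on $[-R,R]$ and satisfies $|s-\psi(s)|\leq2R$ for all $s$. Define
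\[
Y_i=\partial_{q_i}-\psi(\partial_{q_i}S)\,\frac{\nabla_\xi S}{\|\nabla_\xi S\|^2}.
\]
The factor $\psi(\partial_{q_i}S)$ vanishes near $\{\nabla_\xi S=0\}$, by the assumption on $\cL$, and outside a compact set. So $Y_i$ is smooth, and $|dS(Y_i)|\leq2R$. For $\theta\in[-1,1]^n$, the time-one map $T_\theta$ of $\sum\theta_iY_i$ is a diffeomorphism of $X$ which lifts $q\mapsto q+\theta$ and changes $S$ by at most $A$.

\smallskip
\emph{Slices.} Let $W_\theta\subset X\times X$ be defined by $q-q'=\theta\bmod\Z^n$. On $W_0$ we have $G=S\ominus S$. At a critical point of this restriction, $(q,\xi)$ and $(q,\xi')$ define the same point of $\cL$, so $\xi=\xi'$. Thus $0$ is its only critical value. Its gradient is the sum of an invertible linear map of $(\xi,\xi')$ and a bounded term. Therefore the descending gradient flow on $W_0$ is complete, and it brings any compact set into $\{G\leq A\}$ in finite time.

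Conjugate this flow by $T_\theta\times\mathrm{Id}:W_0\to W_\theta$. We get flows $g^\theta_t$ on $W_\theta$, depending continuously on $\theta\in[-1,1]^n$, such that:
\begin{itemize}
\item[(i)] $G\circ g^\theta_t\leq G+2A$ for all $t\geq0$;
\item[(ii)] for each compact $K\subset X\times X$ there is $t\geq0$ such that $G\circ g_t^\theta\leq2A$ on $K\cap W_\theta$ for all $\theta$.
\end{itemize}

\smallskip
\emph{Patching.} Cut $[-\frac12,\frac12]^n$ into $2^n$ closed cubes of side $\frac12$. Let $D$ be one of them. The concentric open cube $D'$ of side $1$ lies in $[-1,1]^n$ and embeds in $\T^n$. Choose a continuous function $\chi:D'\to[0,1]$ with compact support, equal to $1$ on $D$. Define a homotopy of $X\times X$ as $g^\theta_{t\chi(\theta)}$ on $W_\theta$ for $\theta\in D'$, and as the identity elsewhere. It preserves every slice and satisfies (i). By (ii), in finite time it brings the part of a given compact set with $\theta\in D$ into $\{G\leq2A\}$.

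Apply these $2^n$ homotopies in turn to a compact set $K$ and its successive images. Each point is brought to a level $\leq2A$ at some step, and gains at most $2A$ at each later step. So $K$ ends in $\{G\leq2^{n+1}A\}$, and no point ever rises by more than $2^{n+1}A$.

Take for $K$ the support of a relative cycle representing the fundamental class, with boundary in $\{G\leq-M-2^{n+1}A\}$. This boundary stays in $\{G\leq-M\}$, so the class is unchanged. Hence $c_+(G)\leq2^{n+1}A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tunique} (2)]
If $\cL,\cL'\in\cH$ have relatively compact orbits, then by (1) and Proposition~\ref{Pbound},
\[
a^k\gamma(\cL,\cL')\leq\gamma(f^k\cL,\cZ)+\gamma(\cZ,f^k\cL')
\]
is bounded for $k\in\Z$. So $\cL=\cL'$. Taking $\cL'=f(\cL)$ gives the invariance.
\end{proof}

\end{document}
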